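\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Exponentially Mixing SRB Measures on Surfaces are Rapidly Mixing of All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\begin{abstract}
Let $\mu$ be an exponentially mixing SRB measure of a $C^4$ surface diffeomorphism. We prove that $\mu$ is mixing of all orders at a stretched exponential rate, and that its Pesin sets have stretched exponential tails. Nothing is assumed about domination, tangencies or inducing schemes.
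\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main theorems}

Let $f$ be a diffeomorphism of a closed manifold $M$. An invariant probability $\mu$ is \emph{exponentially mixing} if there are $C,\beta>0$ such that, for all Lipschitz $\varphi,\psi$ and all $n\geq0$,
\begin{equation}\label{EM}
\left|\int\varphi\,\psi\circ f^n\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\right|\leq Ce^{-\beta n}\|\varphi\|_{\Lip}\|\psi\|_{\Lip}.
\end{equation}
For $C^{1+\alpha}$ maps this implies the Bernoulli property, by D.~Dolgopyat, A.~Kanigowski and F.~Rodriguez Hertz \cite{DKRH} when $\mu$ is smooth, and by A.~Maldonado \cite{Mal} when $\mu$ is SRB. Such measures are therefore mixing of all orders. However, neither proof gives any rate for the higher correlations, and \cite{DKRH} asks whether they must decay exponentially. As explained there, the obstacle is that the Oseledets theorem comes with no estimate of its exceptional sets.

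We remove this obstacle in dimension two. From now on $M$ is a closed surface, $f$ is a $C^4$ diffeomorphism, and $\mu$ is an SRB measure satisfying \eqref{EM}. It may be smooth or singular.

\begin{mainthm}\label{thmA}
There is $\gamma>0$ such that for every $k\geq2$ there is $C_k$ with
\[
\left|\int\prod_{i=1}^k\varphi_i\circ f^{t_i}\,d\mu-\prod_{i=1}^k\int\varphi_i\,d\mu\right|\leq C_ke^{-n^\gamma}\prod_{i=1}^k\|\varphi_i\|_{\Lip}
\]
for all Lipschitz $\varphi_i$ and all $t_1<\dots<t_k$, where $n=\min_i(t_{i+1}-t_i)$.
\end{mainthm}

The reason is that \eqref{EM} makes Pesin theory quantitative. Let $\lambda>0>-\kappa$ be the Lyapunov exponents. Let $\cP_K^\ep$ be the set of Oseledets regular points $x$ with $\angle(E^u(x),E^s(x))\geq e^{-K}$ such that, for all $k\geq0$, the quantities
\[
\log\|D_xf^{-k}|_{E^u}\|+\lambda k,\qquad \log\|D_xf^{k}|_{E^s}\|+\kappa k,\qquad \log|\det D_xf^{\pm k}|\mp(\lambda-\kappa)k
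\]
have absolute value at most $K+\ep k$.

\begin{mainthm}\label{thmB}
There is $\gamma>0$ such that for every $\ep>0$ there is $C_\ep$ with
\[
\mu(M\setminus\cP^\ep_K)\leq C_\ep e^{-K^\gamma},\qquad
\mu\big\{x:\big|\log\|D_xf^n\|-\lambda n\big|\geq\ep n\big\}\leq C_\ep e^{-n^\gamma}
\]
for all $K,n\geq1$.
\end{mainthm}

These theorems do not answer the question of \cite{DKRH} in full. The rate we obtain is stretched exponential rather than exponential, and the proof is two dimensional.

\subsection{Historical background}

Rokhlin asked whether mixing implies mixing of all orders, and a positive answer was recently announced in \cite{OAI}. The quantitative question appears in \cite{DKRH} and as Problem 5.2 of \cite{DDKN}. Rates of multiple mixing have been obtained from additional structure: partial hyperbolicity \cite{Dol}, homogeneity \cite{BEG}, pluripotential theory \cite{BD}, or a tower with good tails in the sense of L.-S.~Young \cite{You}.

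Estimates on Pesin sets are usually an input to the study of mixing. S.~Gou\"ezel and L.~Stoyanov \cite{GS} prove such estimates for several classes of cocycles over uniformly hyperbolic systems, and show that they can fail for general cocycles. On surfaces they are known for measures of maximal entropy, by J.~Buzzi, S.~Crovisier and O.~Sarig \cite{BCS}, and for certain other equilibrium states \cite{LuoYang}. Theorem \ref{thmB} goes in the opposite direction, from mixing to hyperbolicity. For nonuniformly expanding maps, an implication of this kind is proved in \cite{AFLV}. There the expansion is measured by a Birkhoff sum of an explicit function. Here it is measured along $E^u$, which is only measurable and may come arbitrarily close to $E^s$.

\subsection{Overview of the proof}

The growth of $\|Df^n\|$ can fail even along an orbit made of two typical pieces, if the direction expanded by the first is contracted by the second. Proposition \ref{tangency} says that such tangencies are exponentially unlikely.

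If they were not, then on a line transverse to $E^u$ there would be a large set where the slopes of $E^u$ and $E^s$ almost agree. Modulo quadratic polynomials, these slopes fluctuate at scale $r$ by $r^{1+\lambda/\kappa}$ and at most about $r^{\min(3,1+\kappa/\lambda)}$, respectively. If $\kappa>\lambda$, the first fluctuation must therefore vanish. If $\kappa=\lambda$, the two fluctuations are determined by the orbit at two distant times, which are nearly independent by \eqref{EM}. They can then agree only if they have a continuous group of symmetries, and again one of them vanishes. So $E^u$ is a quadratic polynomial along stable manifolds, or the same holds for $f^{-1}$. But a quadratic polynomial is controlled by its values at three points, and this excludes the tangencies.

In Section \ref{multiscale} we show that an orbit segment with the wrong growth contains such a tangency, or else the orbit has two distant irregular segments. By \eqref{EM}, the second possibility squares the probability. Iterating this gives Theorem \ref{thmB}, and the squaring is the source of the stretched exponential. Theorem \ref{thmA} is deduced in Section \ref{multiple}.

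Several ideas are borrowed. Slopes modulo polynomials are the templates of M.~Tsujii \cite{Tsu} and Tsujii and Z.~Zhang \cite{TZ}. For $\kappa=\lambda$ they are related to the Anosov cocycle of \cite{HK}. The induction is modeled on the multiscale analysis of Anderson localization \cite{FS,vDK}, with Proposition \ref{tangency} in place of the Wegner estimate. Lemma \ref{windows} is a form of the avalanche principle \cite{GSch}. We average entropy over scales as in \cite{HS}. The last section is a quantitative version of the equidistribution of unstable manifolds in \cite{DKRH,Mal}.

\subsection{Notation}

Let $\Lambda=\max(1,\sup\log\|Df^{\pm1}\|)$ and $J=\log|\det Df|$. Birkhoff sums are written $S_k\varphi$, $k\in\Z$. The letters $C,c$ denote positive constants, and $C_K$ a constant which may also depend on $K$. A \emph{quadratic} is a real polynomial of degree at most two. A point is \emph{generic} if it lies in an invariant set of full measure on which the almost everywhere statements under discussion hold. We write $\cD_s$ for the dyadic partition of $\R$ or $\R^2$ whose mesh lies in $(e^{-s}/2,e^{-s}]$.

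We fix finitely many charts onto squares with the following property. For every point and every tangent line $L$ at that point, the point lies in the middle third of some chart whose vertical lines make an angle at least $1/10$ with $L$.

\section{Preliminaries}

\subsection{SRB measures}

All powers of $f$ are ergodic. The entropy formula and Ruelle's inequality for $f^{-1}$ show that $\mu$ is hyperbolic and that $h_\mu(f)=\lambda\leq\kappa$. We use the following results from \cite{LS,LY,BP}.

\begin{enumerate}
\item[(S1)] There is a measurable partition $\xi$ such that $\xi_j=f^j\xi$ increases with $j$, each atom of $\xi$ is a countable union of atoms of $\xi_1$, and the following holds for generic $x$. The atom $\xi(x)$ is a bounded subset of $W^s(x)$ containing an arc around $x$, its refinements $\xi_j(x)$ shrink to $x$ as $j\to\infty$, and $\bigcup_{j<0}\xi_j(x)=W^s(x)$.
\item[(S2)] The conditional measures $\mu_x$ on $\xi(x)$ are nonatomic and have local dimension $\lambda/\kappa$. If $\kappa=\lambda$, then $\mu$ is SRB for $f^{-1}$ and $\mu_x$ is equivalent to length on $\xi(x)$.
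\item[(S3)] Conditional measures on unstable arcs have densities $h$ with
\[
h(y)/h(y')=\lim_{i\to\infty}\|D_yf^{-i}|_{E^u}\|/\|D_{y'}f^{-i}|_{E^u}\|.
\]
\item[(S4)] Holonomies along stable manifolds of generic points are absolutely continuous. If $y$ is sent to $y'$ and $u,u'$ are the unit tangents to the transversals, the Jacobian is $\lim|Df^iu|/|Df^iu'|$. In particular, the points whose stable manifold crosses a given arc transversally in a given set of zero length form a $\mu$-null set.
\end{enumerate}

\subsection{Chains}

Fix $\ep>0$, small in terms of $\lambda$ and $\kappa$. In expressions such as $C\ep$, the constant does not depend on $\ep$. Let $(g,a,b)$ be either $(f,\kappa,\lambda)$ or $(f^{-1},\lambda,\kappa)$, and let $K\geq1$. A unit vector $e\in T_zM$ is \emph{$K$-contracted up to time $N\leq\infty$} if, for $0\leq i\leq N$,
\begin{equation}\label{contr}
\big|\log|Dg^ie|+ai\big|\leq K+\ep i,\qquad \big|\log|\det D_zg^i|-(b-a)i\big|\leq K+\ep i.
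\end{equation}
Let $P_K^+$ (for $g=f$) and $P_K^-$ (for $g=f^{-1}$) be the sets of points carrying such a vector with $N=\infty$. Its direction $e^\pm(z)$ is unique, by the bound on determinants. Hence $P_K^\pm$ is compact and $e^\pm$ is continuous on it. At generic points $e^+=E^s$ and $e^-=E^u$.

For a curve $\sigma$ write $\sigma_i=g^i\circ\sigma$. Higher derivatives of $\sigma_i$ are taken in exponential coordinates at $\sigma_i(0)$, and fourth derivatives are understood almost everywhere.

\begin{lemma}\label{chain}
There is $C$ such that the following holds with $\rho=\rho(K)=e^{-CK}$. If $e\in T_zM$ is $K$-contracted up to time $N$, there is a curve $\sigma\colon[-\rho,\rho]\to M$ with $\sigma(0)=z$, $\sigma'(0)=e$ and, for $i\leq N$ and $2\leq k\leq4$,
\begin{equation}\label{chainbd}
\tfrac12\leq\frac{|\sigma_i'(t)|}{|\sigma_i'(0)|}\leq2,\qquad|\sigma_i^{(k)}(t)|\leq e^{C_0K+C_0\ep i}|\sigma_i'(0)|^k,
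\end{equation}
where $C_0$ is much smaller than $C$. If $N<\infty$, we may prescribe $\sigma_N$ to be an affinely parametrized segment in one of the fixed charts.
\end{lemma}

\begin{proof}
Let $N<\infty$ and define $\sigma_N$ as stated. In orthonormal frames whose first vector is tangent to $Dg^ie$, the derivative is triangular. So \eqref{contr} gives
\[
\|D_{g^lz}\,g^{-(l-i)}\|\leq e^{a(l-i)+CK+C\ep l},\qquad i\leq l\leq N.
\]
On an interval of $t$ where the first bound in \eqref{chainbd} holds, $\sigma_l(t)$ is within $2\rho e^{K-(a-\ep)l}$ of $g^lz$. These distances are summable against $e^{CK+C\ep l}$ with small sum, so the same bound on products holds along $\sigma_l(t)$, up to a factor $2$.

By the chain rule, $\sigma_i^{(k)}$ is $Dg^{-1}\sigma_{i+1}^{(k)}$ plus products of lower derivatives of total order $k$. Induction on $k$ gives
\[
|\sigma_i^{(k)}|\leq e^{CK}\sum_{l\geq i}e^{a(l-i)+C\ep l-kal}\leq e^{CK+C\ep i-kai},
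\]
which is the second bound. For $\rho$ as stated, its case $k=2$ strictly improves the first bound. Thus both hold on all of $[-\rho,\rho]$. For $N=\infty$, take a limit of a subsequence.
\end{proof}

We call $\sigma$ a \emph{$K$-chain of length $N$}. A sequence of $K$-chains whose lengths tend to infinity has a subsequence converging in $C^3$ to an infinite $K$-chain. An infinite chain through a generic point lies in its stable manifold for $g$.

For an infinite chain, $|\sigma_i'(t)|/|\sigma_i'(0)|\to1$ uniformly. This has two consequences. First, if $\sigma,\tilde\sigma$ are infinite chains and $g^j\tilde\sigma$ overlaps $\sigma$, then the change of parameter is affine. Second, by (S3), conditional measures on unstable chains are proportional to $dt$.

\begin{lemma}\label{SRBbound}
Let $S\subset P_K^-$ be measurable, and let $W_z$ be the unstable $K$-chain at $z$. Then $\mu(S)\leq e^{CK}\sup_{z\in S}\operatorname{length}(S\cap W_z)$.
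\end{lemma}

\begin{proof}
Cover $M$ by $e^{CK}$ balls $B$ of radius $\rho/20$. For generic $z\in S\cap B$, take the component of $W_z\cap3B$ containing $z$. These arcs are equal or disjoint and have length at least $\rho/10$. Their conditional measures are comparable to normalized length.
\end{proof}

\subsection{Templates}

Orient the surface along a curve $\sigma$. Let $\mathbf n(t)$ be the vector orthogonal to $\sigma'(t)$ which spans with it a parallelogram of area $+1$. A line $L$ at $\sigma(t)$, transverse to $\sigma$, is spanned by $\mathbf n+\tau\sigma'$ for a unique \emph{slope} $\tau=\tau(t,L)$.

Let $\sigma$ be a $K$-chain of length $N$, and transport the orientation by $g$. Let $\tau_i$ be the slope of $Dg^iL$ along $\sigma_i$, and let $D_i(t)=|\det D_{\sigma(t)}g^i|$. Write
\[
Dg\,\mathbf n_i=\frac{D_{i+1}}{D_i}\,\mathbf n_{i+1}+c_i\sigma_{i+1}'.
\]
Up to sign, $c_i|\sigma_i'|^2$ is a fixed $C^3$ function of the unit tangent vector to $\sigma_i$. By induction,
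\begin{equation}\label{slopes}
D_i\tau_i=\tau+\sum_{l<i}D_lc_l.
\end{equation}
Put $w(t)=D_N(0)/D_N(t)$, a limit if $N=\infty$, and $h_i=wD_ic_i$. The function $wD_i/D_i(0)$ involves only the curves $\sigma_l$ with $l\geq i$. Hence \eqref{contr} and \eqref{chainbd} give
\begin{equation}\label{hbound}
|h_i'''|\leq C_Ke^{(b-a)i+2ai-3ai+C\ep i}=C_Ke^{(b-2a+C\ep)i}.
\end{equation}
Let $Rh$ be $h$ minus its Taylor polynomial of degree two at $0$. The \emph{template coordinate} of $L$ is
\[
\Theta_\sigma(t,L)=w(t)\tau(t,L)+\sum_{i<N}Rh_i(t).
\]
For $N=\infty$ we define it only when $b\leq a$, that is, for $g=f$, and also for $g=f^{-1}$ if $\kappa=\lambda$. Note that $\Theta_\sigma(0,L)=\tau(0,L)$.

\begin{lemma}\label{template}
\begin{enumerate}
\item Let $N<\infty$ and $\sigma_N(t)=\Gamma(y_0+\varrho t)$. Let $T$ be the slope of $Dg^NL$ along $\Gamma$. Then $\pm FT=\Theta_\sigma(t,L)+Q(t)$, where $F=D_N(0)\varrho^{-2}$ and the quadratic $Q$ does not depend on $L$.
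\item For $N<\infty$, $|\Theta_\sigma|\leq C_K\big(|\tau|+e^{(\max(0,b-2a)+C\ep)N}\big)$.
\item If $b\leq a$, then $\Theta_\sigma(t,L)$ is continuous in $(\sigma,t,L)$ as $\sigma$ ranges over $K$-chains, including when the lengths tend to infinity.
\item If $\sigma,\tilde\sigma$ are infinite chains and $g^j\tilde\sigma(t)=\sigma(\varrho t+t_0)$, then
\[
\Theta_{\tilde\sigma}(t,L)=c\,\Theta_\sigma(\varrho t+t_0,Dg^jL)+Q(t)
\]
for a constant $c\neq0$ and a quadratic $Q$. If $t_0=0$, then $|c|=|\det D_{\tilde\sigma(0)}g^j|\varrho^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), multiply \eqref{slopes} by $w$ and use $\tau_N=\pm\varrho^{-2}T$. Items (2) and (3) follow from \eqref{hbound}. For (4), note that for every $i$,
\[
\Theta_\sigma=wD_i\tau_i+\text{quadratic}+\sum_{l\geq i}Rh_l.
\]
The first term for $\tilde\sigma$ at time $i+j$ is $c$ times the first term for $\sigma$ at time $i$, where $c=\pm|\det D_{\tilde\sigma(0)}g^j|\varrho^{-2}/w(t_0)$. So the difference of the two sides does not depend on $L$. Letting $i\to\infty$ in \eqref{hbound}, its third derivative vanishes.
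\end{proof}

A line field along a stable chain is \emph{quadratic} if its template coordinate is a quadratic in $t$. By (4), this notion does not depend on the chain and is invariant under $f$. Every compact arc of a generic stable manifold is mapped into a chain by some iterate. Hence quadratic fields are defined on whole stable manifolds. Transverse lines at three distinct points lie in exactly one quadratic field.

\section{A dichotomy for the unstable distribution}

We say that $f$ is \emph{quadratic} if there is an invariant set $X_0$ of full measure such that, on each stable manifold, the lines $E^u(y)$ with $y\in X_0$ belong to a single quadratic field. If $\kappa=\lambda$, the definition and the results of this section also apply to $f^{-1}$.

\begin{lemma}\label{zeroone}
Suppose that $f$ is not quadratic, and let $x$ be generic.
\begin{enumerate}
\item For $\mu_x^{\otimes4}$-almost every $(y_1,\dots,y_4)$, no quadratic field contains the four lines $E^u(y_i)$.
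\item If $\kappa=\lambda$, there is no arc of $W^s(x)$ on which the template coordinate of $E^u$ agrees almost everywhere with a $C^3$ function.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(x)$ be the measure of the set of quadruples which do lie in a quadratic field. If $F(x)>0$, then by Fubini some quadratic field agrees with $E^u$ on a set $Z$ with $\mu_x(Z)>0$. By martingale convergence, for almost every $y\in Z$,
\[
F(f^{-j}y)\geq\mu_x(Z\mid\xi_j(y))^4\to1.
\]
So if $F>0$ on a set of positive measure, then $F=1$ almost everywhere by ergodicity. Applying this to each partition $\xi_j$, $j<0$, shows that $f$ is quadratic. This proves (1).

Suppose that (2) fails. Then the points $y$ interior to such an arc have positive measure. Fix $K$ with $\mu(P_K^+)>0$. For $z\in P_K^+$, let $d(z)$ be the distance in measure from the quadratics of the template coordinate of $E^u$ on the $K$-chain at $z$. If $f^{-j}y\in P_K^+$, then Lemma \ref{template}(4) and Taylor's formula at $y$ give
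\[
d(f^{-j}y)\leq C(y)\,|c|\,|\varrho|^3\leq C(y,K)e^{(\lambda-2\kappa+2\ep)j}.
\]
This tends to zero, so $d=0$ almost everywhere on $P_K^+$ by ergodicity. This contradicts (1).
\end{proof}

The next lemma says that a nonquadratic $E^u$ agrees with quadratic fields only on sets of smaller dimension.

\begin{lemma}\label{dimgap}
Suppose that $f$ is not quadratic. There is $c\in(0,\lambda/\kappa)$ such that, for every $\delta>0$, there are $\ell_0$ and a compact set $G$ of generic points with $\mu(G)>1-\delta$ and the following property. For every infinite stable chain $\sigma$, every quadratic $Q$ and every $\ell\geq\ell_0$, an $e^{-\ell}$-separated subset of
\[
\{t:\sigma(t)\in G,\ \Theta_\sigma(t,E^u(\sigma(t)))=Q(t)\}
\]
has at most $e^{(\lambda/\kappa-c)\ell}$ points.
\end{lemma}

\begin{proof}
Fix $P=P^-_{K_0}$ with $\mu(P)>0.99$. Consider the quadruples $(y_i)$ in $\xi(x)$ for which there are $y_i'\in\xi_m(y_i)\cap P$ with the lines $e^-(y_i')$ in one quadratic field. Their $\mu_x^{\otimes4}$-measure tends to zero as $m\to\infty$. This follows from Lemma \ref{zeroone}(1), since $P$ is closed, $e^-$ is continuous on it, and the atoms shrink to points. So there are $m$ and a $\xi$-saturated set $A$ with $\mu(A)>0.99$ and the following property. For $x\in A$ and any quadratic field $\mathfrak q$, the atoms of $\xi_m$ which meet $\{y\in P:e^-(y)=\mathfrak q(y)\}$ have total $\mu_x$-measure at most $1/100$.

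Fix a generic atom of $\xi$ and a quadratic field $\mathfrak q$ along it. Say that $y$ is \emph{caught} at step $i$ if $f^{-im}y\in A$ and $\xi_{(i+1)m}(y)$ contains a point $y'\in f^{im}P$ at which $Df^{im}e^-=\mathfrak q$. This event is determined by $\xi_{(i+1)m}$. Given $\xi_{im}$, it has probability at most $1/100$. So the points caught at $0.9I$ or more of the first $I$ steps have measure at most $2^I100^{-0.9I}\leq e^{-I}$.

Put $I=\lfloor\ell/(2\kappa m)\rfloor$, and take $c<\lambda/\kappa$ with $c\leq1/(8\kappa m)$. For generic $y$ and all large $\ell$, the following hold.
\begin{itemize}
\item We have $f^{-im}y\in A\cap P$ for at least $0.9I$ values of $i<I$.
\item The stable arc of radius $e^{-\ell}/5$ around $y$ has $\mu_y$-measure at least $e^{-(\lambda/\kappa+c)\ell}$, by (S2).
\item This arc lies in $\xi_{Im}(y)$. Indeed, there is $j\in[Im,1.1Im]$ such that $f^{-j}y$ lies in a fixed set $P_K^+$ and its $\xi$-atom contains an arc of fixed radius around it.
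\end{itemize}
Choose $G$ on which these statements hold uniformly and on which $\xi(y)$ contains an arc of fixed radius around $y$. Then a chain meets $G$ in a bounded number of atoms. In each atom, the arcs around the points of a separated set are disjoint and lie in a set of measure at most $e^{-I}$. So there are at most $e^{-I+(\lambda/\kappa+c)\ell}$ of them, and the lemma follows.
\end{proof}

Now let $\kappa=\lambda$. Fix $K$, a constant $A\geq1$ and $0<\rho_1\leq\rho(K)/2A$. For generic $z\in P_K^+$ with $K$-chain $\sigma$, put $\Theta_z(t)=\Theta_\sigma(t,E^u(\sigma(t)))$. This is defined for almost every $t$. Let $\cS_\delta(z)$ be the set of $t_0\in[-\rho/2,\rho/2]$ for which an identity
\begin{equation}\label{symmetry}
\alpha\Theta_z(\varrho t+t_0)+\alpha'\Theta_z(t)=Q(t)
\end{equation}
holds on a subset of $[-\rho_1,\rho_1]$ of relative measure at least $1-\delta$. Here $|\varrho|\in[1/A,A]$, $\max(|\alpha|,|\alpha'|)=1$ and $Q$ is a quadratic.

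\begin{lemma}\label{discrete}
Suppose that $\kappa=\lambda$ and $f$ is not quadratic. For generic $z\in P_K^+$, the set $\cS_0(z)$ is finite, and each neighborhood of it contains $\cS_\delta(z)$ for small $\delta$.
\end{lemma}

\begin{proof}
Take identities \eqref{symmetry} with $\delta\to0$ and with $\alpha,\alpha',\varrho,t_0$ converging. The left sides converge in measure, so the quadratics converge, and the limit identity holds almost everywhere. This proves the second claim. In an identity with $\delta=0$, both $\alpha$ and $\alpha'$ are nonzero by Lemma \ref{zeroone}.

Such an identity is thus given by an element of the Lie group of maps
\[
(t,\theta)\mapsto(\varrho t+t_0,\,c\theta+Q(t)),\qquad \varrho c\neq0,
\]
which sends almost all of the graph of $\Theta_z$ over $[-\rho_1,\rho_1]$ into the graph. By the previous paragraph, these elements form a compact set. If $\cS_0(z)$ is infinite, there are therefore elements $\exp X_i$, with $X_i\neq0$ and $X_i\to0$, preserving the graph over $[-\rho_1/2,\rho_1/2]$. Let $X$ be a limit point of $X_i/|X_i|$. Taking powers and using convergence in measure, we see that $\exp(sX)$ preserves the graph over $[-\rho_1/4,\rho_1/4]$ for all small $s$.

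Write $X=(\varrho't+t')\partial_t+(c'\theta+Q'(t))\partial_\theta$. If $\varrho'=t'=0$, then $c'\Theta_z+Q'=0$ almost everywhere. Since $X\neq0$, this makes $\Theta_z$ a quadratic on an interval. Otherwise, by Fubini, the graph agrees almost everywhere with an integral curve of $X$ over some interval where $\varrho't+t'\neq0$. Both cases contradict Lemma \ref{zeroone}(2).
\end{proof}

\section{Tangencies between regular orbits}

Fix Lipschitz functions $\varphi_1=J,\varphi_2,\varphi_3,\dots$ with dense span in $C^0(M)$ and with $|\varphi_i|\leq1$ for $i\geq2$. For $m\geq1$ put $\eta=2^{-m}$. Let $E(n,m)$ be the set of generic $x$ such that
\begin{enumerate}
\item[(T1)] $\angle(E^u(x),E^s(x))\leq e^{-n}$;
\item[(T2)] $\big|\log\|D_xf^{-k}|_{E^u}\|+\lambda k\big|$ and $\big|\log\|D_xf^k|_{E^s}\|+\kappa k\big|$ are at most $\eta(n+k)$ for all $k\geq0$;
\item[(T3)] $|S_k\varphi_i(x)-k\int\varphi_i\,d\mu|\leq\eta(n+|k|)$ for all $k\in\Z$ and $i\leq m$.
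\end{enumerate}

\begin{proposition}\label{tangency}
There are $m$ and $c>0$ such that $\mu(E(n,m))\leq e^{-cn}$ for all large $n$.
\end{proposition}

The proof occupies this section. Suppose that the statement is false. Then there is a sequence with $m,n\to\infty$ along which $E=E(n,m)$ has measure $e^{-o(n)}$. All limits and $o(\cdot)$ terms refer to this sequence and are uniform in $x\in E$. We may replace $E$ by any subset of measure $e^{-o(n)}$, and we write $\nu=\mu(\cdot\mid E)$. Put $N=\lfloor n/10\Lambda\rfloor$.

\subsection{Good indices}

We may assume that $E$ lies in the middle third of one chart whose vertical lines are uniformly transverse to $E^u$, and hence to $E^s$. Let $\Gamma(y)$ be the vertical line through $x\in E$, parametrized by the vertical coordinate, and let $v_j=D_xf^j\Gamma'$. The derivative is triangular with respect to $E^u$ in the past and $E^s$ in the future. So (T2) and (T3) give, for $0\leq j\leq2N$,
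\begin{equation}\label{growth}
\log|v_{-j}|=\kappa j+o(n),\qquad\log|v_j|=\lambda j+o(n).
\end{equation}
They also show that $\angle(v_{-j},E^u)$ and $\angle(v_j,E^s)$ are at least $e^{-o(n)}$.

By (T3), the empirical measures of the past and future orbit segments of lengths $N$ and $2N$ converge to $\mu$. Consequently, every compact set $G$ has neighborhoods $U$, shrinking to $G$ along the sequence, in which these segments spend a proportion at least $\mu(G)-o(1)$ of their time. We say that points of $U$ are \emph{near $G$}.

The index $-j\in[-N,0]$ is \emph{$K$-good} for $x$ if $f^{-j}x\in P_K^-$, $\angle(v_{-j},E^u)\geq1/K$ and, whenever $-2N\leq i-j\leq0$,
\[
\Big|\log\frac{|v_{i-j}|}{|v_{-j}|}+\kappa i\Big|\leq K+\ep|i|,\qquad\big|S_iJ(f^{-j}x)-(\lambda-\kappa)i\big|\leq K+\ep|i|.
\]
Then $f^{-j}\Gamma$ contains a $K$-chain of length $j$ for $f$, centered at $f^{-j}x$. Good positive indices are defined symmetrically, and give chains for $f^{-1}$.

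\begin{lemma}\label{pliss}
For every $\delta>0$ there is $K$ such that, far along the sequence, all but $\delta N$ indices in $[-N,N]$ are $K$-good for each $x\in E$.
\end{lemma}

\begin{proof}
We treat the past. For an interval $I\subset[-2N,0]$, let $G(I)$ be one of the following: the logarithmic growth of $v$ under $f^{-1}$ along $I$, that of $E^u$ under $f$, or the sum of $J$. Let $\chi$ be $\kappa$, $\lambda$ or $\lambda-\kappa$ respectively, and put $d(I)=G(I)-\chi|I|$.

Given $\delta'>0$, there are a continuous $\psi$ with $\int|\psi-\chi|\,d\mu<\delta'$ and a constant $C_1$ such that $G(I)\leq\sum_I\psi+C_1$. Take $\psi=n_0^{-1}\log\|Df^{\mp n_0}\|$ or $\psi=n_0^{-1}S_{n_0}J$, with $n_0$ large. Moreover $d([-2N,0])=o(n)$. Apply the upper bound to disjoint intervals $I_1,\dots,I_r$ and to the gaps between them. This gives
\[
\sum_l|d(I_l)|\leq C\delta'N+C_1(3r+1)+o(n).
\]
If $K\geq3C_1$, disjoint intervals with $|d(I)|>K+\ep|I|$ therefore have total length at most $C\delta'N/\ep+o(n)$. By the Vitali covering lemma, the same bound holds, up to a constant, for the number of endpoints of all such intervals.

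For the other indices we have the required two-sided estimates inside $[-2N,0]$. Intervals which start in $[-N,0]$ and reach beyond $-2N$ are controlled by (T2) and (T3). Finally, if $j$ is not too small, a bounded forward iterate expands $E^u$ by $2$ and contracts $v_{-j}$. This bounds the angle from below, and we increase $K$ accordingly.
\end{proof}

\subsection{The quadratic case}

Suppose that $f$ is quadratic. Take $K$ with $\mu(P_K^+)>3/4$ and such that Lemma \ref{pliss} holds with $\delta=1/4$.

By (S2), the $K$-chain at a generic $z_0\in P_K^+$ contains three distinct interior points $y_i$ such that almost every point of $W^u(y_i)$ lies in $X_0$. Choose short unstable arcs $W_i$ around them. The $K$-chain at any $z\in P_K^+$ close enough to $z_0$ crosses the three arcs, at uniformly separated parameters and with bounded slopes. By (S4), for almost every such $z$ the three crossing points and $z$ itself lie in $X_0$. The template coordinate of $E^u$ is then a quadratic which is bounded at three separated points. So it is bounded at $0$. This means that $\angle(E^u(z),E^s(z))$ is bounded from below.

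Taking finitely many $z_0$, we obtain an open set $U$ with $\mu(U)>3/4$ such that the angle is bounded from below almost everywhere on $U\cap P_K^+$. Every $x\in E$ has an iterate $f^jx\in U\cap P_K^+$ with $0\leq j\leq N$. By (T1), the angle there is at most $Ce^{-n+2\Lambda N}$, which tends to zero. This is a contradiction.

If $\kappa=\lambda$, the same argument applies to $f^{-1}$. We assume from now on that $f$ is not quadratic and, if $\kappa=\lambda$, that $f^{-1}$ is not quadratic either.

\subsection{Entropy and levels}

\begin{lemma}\label{frostman}
Let $0\leq j\leq N$ and $0\leq s\leq\kappa N$. Let $B$ be a coordinate rectangle of height $e^{-s}$ and width $r\leq e^{-s}$. Assume that $j=0$ and the chart is the one above, or that $r=e^{-s}$. Then
\[
\mu(f^{-j}E\cap B)\leq re^{-\lambda s/\kappa+o(n)}.
\]
\end{lemma}

\begin{proof}
For $x\in E$ and $i\leq2N$, the point $f^{-i}x$ lies in $P^-_{K_n}$ with $K_n=o(n)$. Also, the derivative of $f^{-l}$ along any part of this orbit segment has norm at most $e^{\kappa l+o(n)}$. Let $\theta\to0$ slowly enough that these error terms are $o(\theta n)$. Cut $B$ into $e^{o(n)}$ pieces $B'$ of diameter at most $e^{-s-\theta n}$, and put $k=\lfloor s/\kappa\rfloor$. By linearization, two points $z,z'\in f^{-j}E\cap B'$ remain within $e^{-\theta n/2}$ of each other for $k$ backward iterates.

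Suppose that $f^{-k}z'$ lies on the unstable $K_n$-chain at $f^{-k}z$. These chains have radius $e^{-o(n)}$ and are nearly straight. So, by induction on the iterates, $z'$ lies on the chain at $z$. That chain meets $B'$ in length at most $Cr$, and $f^{-k}$ contracts it by $e^{-\lambda k+o(n)}$. Now apply Lemma \ref{SRBbound} to $f^{-k}(f^{-j}E\cap B')$.
\end{proof}

Let $\mathsf a$ be the horizontal coordinate of $x$, and let $y$ be its vertical coordinate. Let $r\to0$ in the lemma. The restriction of $\mu$ to $E$ disintegrates as $\int m_{\mathsf a}\,d\mathsf a$, where $m_{\mathsf a}$ gives mass at most $e^{-\lambda s/\kappa+o(n)}$ to each interval of $\cD_s$. Normalizing and using Jensen's inequality,
\begin{equation}\label{entropy}
H_\nu(\cD_{s_1}(y)\mid\mathsf a)\geq\frac\lambda\kappa s_1-o(n),\qquad s_1=\lfloor\lambda N/2\rfloor.
\end{equation}

Given $K$, we choose a large constant $H=H(K)$. For an integer \emph{level} $s\leq s_1$, let $j^\pm=j^\pm(x,s)$ be the first $j\geq0$ with $\log|v_{\pm j}|\geq s-H$. The level is \emph{$K'$-good} for $x$ if $-j^-$ and $j^+$ are $K'$-good indices. Each positive index occurs as $j^\pm$ for at most $\Lambda+1$ levels. So Lemma \ref{pliss} implies that most levels are good.

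Let $s$ be $K$-good for $x$. Let $\sigma^\pm$ be the chains at $f^{\pm j^\pm}x$, and let $\Theta^\pm$ be their template coordinates. If $H$ is large, both chains cover the interval $\cD_s(y)$ of $\Gamma$. A \emph{neighbor} of $x$ is a point $\tilde x\in E\cap\Gamma$ in this interval. By Lemma \ref{template}(1) and (T1), there is a quadratic $Q$ such that every neighbor satisfies
\begin{equation}\label{relation}
\frac{\Theta^-\big(t^-,E^u(f^{-j^-}\tilde x)\big)}{F^-}\pm\frac{\Theta^+\big(t^+,E^s(f^{j^+}\tilde x)\big)}{F^+}=Q(t^-)+O(e^{-n}).
\end{equation}
Here $t^\pm$ are the parameters of $\tilde x$ on the two chains. Their ratio is a constant in $[e^{-\Lambda},e^{\Lambda}]$. By \eqref{growth},
\begin{equation}\label{weights}
F^-=e^{(1+\lambda/\kappa)s+o(n)},\qquad F^+=e^{(1+\kappa/\lambda)s+o(n)}.
\end{equation}
Both are at most $e^{n/2}$.

Suppose also that $s$ is $\tilde K$-good for $\tilde x$. By \eqref{chainbd}, the vectors $v_{\pm j^\pm}$ of $x$ and $\tilde x$ have comparable lengths. The two-sided growth estimate at a good index then gives $|j^\pm(\tilde x,s)-j^\pm(x,s)|\leq C_{\tilde K}$. Hence
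\begin{equation}\label{neighbor}
f^{\pm j^\pm}\tilde x\in P^\pm_{K'},\ \text{and the slopes in \eqref{relation} are bounded by }K',
\end{equation}
for some $K'$ depending only on $\tilde K$.

\subsection{The case $\kappa>\lambda$}

For every neighbor, the slope of $E^s$ in \eqref{relation} is at most $e^{o(n)}$. By Lemma \ref{template}(2),
\[
|\Theta^+|/F^+\leq e^{-\min(1+\kappa/\lambda,\,3)s+C\ep s+o(n)}.
\]
We have $1+\lambda/\kappa<\min(1+\kappa/\lambda,3)$, and $\ep$ is small. So for any fixed $\delta>0$ and $s\geq\delta n$, \eqref{relation} shows that $\Theta^-$ agrees with a single quadratic at all neighbors, up to $o(1)$.

Let $c$ be given by Lemma \ref{dimgap}. Choose $\delta$ much smaller than $c$, then $K$ by Lemma \ref{pliss}. Next choose $G$ by Lemma \ref{dimgap}, with measure very close to $1$ in terms of $\delta$ and $K$. Finally choose a large integer $\ell\geq\ell_0$. Call $(x,s)$ \emph{typical} if $s\geq\delta n$, the level $s$ is $K$-good, and $f^{-j}x$ is near $G$ for all $j$ within $C_K$ of $j^-(x,s)$. For each $x$, all but a proportion $C\delta$ of the levels $s\leq s_1$ are typical.

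We claim that, far along the sequence, the typical neighbors of a typical point meet at most $C_Ke^{(\lambda/\kappa-c)\ell}$ intervals of $\cD_{s+\ell}$. Otherwise, along a subsequence, their parameters $t^-$ contain an $e^{-\ell}$-separated set of fixed cardinality, larger than both $3$ and $e^{(\lambda/\kappa-c)\ell}$. Pass to a limit of the chains $\sigma^-$ and of these parameters. The limit points lie in $G$. By \eqref{neighbor}, the unstable lines converge to the unstable lines at the limit points. By Lemma \ref{template}(3), the template coordinates converge. The quadratics therefore converge as well, and we contradict Lemma \ref{dimgap}.

Conditioning on whether $(x,s)$ is typical, we obtain
\[
H_\nu(\cD_{s+\ell}\mid\cD_s,\mathsf a)\leq(\lambda/\kappa-c)\ell+C_K+\ell\,\nu\{x:(x,s)\text{ is not typical}\}.
\]
Sum over $s\leq s_1$ and divide by $\ell$. This gives
\[
H_\nu(\cD_{s_1}\mid\mathsf a)\leq(\lambda/\kappa-c+C\delta+C_K/\ell)s_1+O(\ell),
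\]
which contradicts \eqref{entropy}.

\subsection{The case $\kappa=\lambda$}

Now the two terms of \eqref{relation} have comparable weights. We compare points which have the same future at a distant time.

\subsubsection*{Step 1: independence}
Put $A_1=3\Lambda/\lambda$ and $r_1=\lfloor\delta_1n\rfloor$, where $\delta_1>0$ is a small constant. Choose $K$ such that the proportion of indices which are not $K$-good is much smaller than $\delta_1$, and $\mu(P_K^+)$ is correspondingly close to $1$. Passing to a subset of $E$, we may assume that one index $-j_0$, with $j_0\in[N/4,N/3]$, is $K$-good for all $x\in E$. We may also assume that $s_0=\lfloor\log|v_{-j_0}|\rfloor$ is constant, and that
\[
p=f^{-j_0}x,\qquad q=f^{j_0}x
\]
lie in fixed charts. Let $\mathcal Q$ be the partition according to $\cD_{A_1r_1}(q)$. We claim that
\begin{equation}\label{indep}
H_\nu(\cD_{r_1}(p)\mid\mathcal Q)\geq2r_1-o(n).
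\end{equation}

For a square $B$ of either partition, let $\mathfrak m(B)$ be $\mu(3B)$ plus the reciprocal of the number of squares in that partition. These weights have bounded sum. Apply \eqref{EM} to Lipschitz bump functions. If $\delta_1$ is small, it gives
\[
\nu(p\in B,\ q\in B')\leq e^{o(n)}\mathfrak m(B)\mathfrak m(B').
\]
Take logarithms, integrate, and use Gibbs' inequality for each marginal. We find that the mutual information of the two partitions is $o(n)$. Lemma \ref{frostman} gives $H_\nu(\cD_{r_1}(p))\geq2r_1-o(n)$, and \eqref{indep} follows.

\subsubsection*{Step 2: typical levels}
We consider levels $s=s_0+r$ with $0\leq r\leq r_1$. Apply Lemma \ref{discrete} with $A=4e^{2\Lambda}$ and $\rho_1=10^{-4}e^{-H-2\Lambda}$. There is $M_0$ such that $\#\cS_0(z)\leq M_0$ on nearly all of $P_K^+$. Choose an integer $\ell$, large in terms of $K$ and $M_0$. Then choose $\delta>0$ and a compact set $G\subset P_K^+$ of generic points, of measure close to $1$ in terms of $\delta_1$, such that for $z\in G$ the set $\cS_\delta(z)$ is covered by $M_0$ intervals of length $e^{-\ell}$.

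Since $\kappa=\lambda$, the entropy in \eqref{entropy} is maximal up to $o(n)$. Let $\ell'\to\infty$ slowly along the sequence. By Pinsker's inequality, for all but a proportion $o(1)$ of the pairs $(x,s)$, the conditional law of $\cD_{s+\ell'}(y)$ given $\cD_s(y)$ and $\mathsf a$ is $o(1)$-close to uniform in total variation.

Fix $\delta_2$, much smaller than $\delta$. By Lemma \ref{pliss} and Markov's inequality, there is $\tilde K$ such that the following hold for at least $9/10$ of the pairs $(x,s)$ in our range:
\begin{itemize}
\item $y$ is at distance at least $e^{-s}/1000$ from the ends of $\cD_s(y)$;
\item all but a proportion $\delta_2$ of the intervals of $\cD_{s+\ell'}$ inside $\cD_s(y)$ contain a neighbor for which $s$ is $\tilde K$-good.
\end{itemize}
Call $(x,s)$ \emph{typical} if, in addition, $r\geq r_1/100$, the level $s$ is $K$-good, and both $f^{\pm j^\pm}x$ are near $G$. At least half of the pairs are typical.

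Take any sequence of typical pairs. Pass to a subsequence along which the chains $\sigma^\pm$ converge, with centers tending to $z^\pm\in G$. Multiply \eqref{relation} by $\min(F^-,F^+)$ and pass to the limit, using \eqref{neighbor} and Lemma \ref{template}(3). The Hausdorff limit of the set of parameters of the good neighbors fills all but a proportion $C\delta_2$ of a definite interval around $0$. Almost everywhere on this limit set,
\begin{equation}\label{limitrel}
\alpha^-\Theta_{z^-}(t)+\alpha^+\Theta^*_{z^+}(\varrho t)=Q(t).
\end{equation}
Here $\Theta^*_{z^+}$ is the template coordinate of $E^s$ on the unstable chain at $z^+$, $|\varrho|\in[e^{-\Lambda},e^{\Lambda}]$, and $\max|\alpha^\pm|=1$. Neither template agrees with a quadratic on a set of positive measure, by Lemma \ref{zeroone} for $f$ and $f^{-1}$. So both $\alpha^-$ and $\alpha^+$ are nonzero.

\subsubsection*{Step 3: counting}
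Fix $r$, an atom of $\mathcal Q$, a square of $\cD_r$ containing $p$, and the values of $j^\pm$ at level $s=s_0+r$. We claim that, far along the sequence, the typical points with these data have $p$ in at most $C_KM_0e^\ell$ squares of $\cD_{r+\ell}$.

Fix one such point $x$, with chain $\sigma^-$, and let $x'$ be another, with $p'=f^{-j_0}x'$. Since $-j_0$ is good, the curve $f^{j^--j_0}\sigma^-$ is nearly straight and uniformly transverse to $E^u(p)$. Its speed is comparable to $e^{H-r}$. The unstable chain at $p'$ has direction $E^u(p)+o(1)$, by continuity of $e^-$ on $P_K^-$. So it crosses this curve at a parameter $t'$ with $|t'|\leq C_Ke^{-H}$, which is less than $\rho/4$ if $H$ is large. Since $j^--j_0\to\infty$, the distance from $f^{-j^-}x'$ to $\sigma^-(t')$ tends to zero.

By \eqref{growth}, $|j^+-j_0|\leq2r_1/\lambda$. Since $x$ and $x'$ lie in the same atom of $\mathcal Q$, the distance from $f^{j^+}x$ to $f^{j^+}x'$ also tends to zero.

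Thus, in any limit, $x$ and $x'$ give identities \eqref{limitrel} with the same $z^+$, and the point $z^-$ for $x'$ lies on the chain of the point $z^-$ for $x$. Eliminate $\Theta^*_{z^+}$ and use Lemma \ref{template}(4). We obtain an identity \eqref{symmetry}, so the limit of $t'$ belongs to $\cS_\delta(z^-)$. This set cannot contain $M_0+1$ points at mutual distances at least $2e^{-\ell}$. Hence, far along the sequence, the parameters $t'$ are covered by $M_0$ intervals of length $4e^{-\ell}$. The points $p'$ therefore lie in $M_0$ strips of width $C_Ke^{-r-\ell}$ parallel to $E^u(p)$. This proves the claim.

\subsubsection*{Step 4: conclusion}
Choose a residue class of $r$ modulo $\ell$ on which at least half of the pairs are typical. The values of $j^\pm$ at these levels form two nondecreasing sequences, with about $r_1/\ell$ terms in a range of length $Cr_1$. So their entropy is at most $Cr_1\log\ell/\ell$. Condition on them and on $\mathcal Q$, and apply the chain rule along the residue class. A typical step costs at most $\ell+\log(C_KM_0)$, and any other step at most $2\ell+C$. Therefore
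\[
H_\nu(\cD_{r_1}(p)\mid\mathcal Q)\leq\Big(\frac32+\frac{C\log\ell+\log(C_KM_0)}{\ell}\Big)r_1+O(\ell).
\]
This contradicts \eqref{indep}, and Proposition \ref{tangency} is proved. \qed

\section{From tangencies to Pesin sets}\label{multiscale}

\subsection{Good windows}

Define
\[
X_j=2^{-j}\log\|Df^{2^j}\|-\lambda,\qquad X_j^\varphi=2^{-j}S_{2^j}\varphi-\int\varphi\,d\mu,
\]
\[
Y_j=\tfrac12\big(X_j+X_j\circ f^{2^j}\big)-X_{j+1}.
\]
The function $Y_j$ is nonnegative. These functions are uniformly bounded, and their Lipschitz constants are at most a constant times $e^{C2^j}$. By \eqref{EM}, there is an even integer $R\geq8$ such that, for functions $\psi,\psi'$ with such bounds,
\begin{equation}\label{decouple}
|\operatorname{Cov}(\psi,\psi'\circ f^t)|\leq Ce^{-2^j}e^{-\beta t/2}\qquad\text{for }t\geq R2^j.
\end{equation}

A \emph{window} is an interval $I\subset\Z$ of length $2^j$. For a fixed $x$, its \emph{$m$-deviation} is the maximum of $|X_j|$ and $|X_j^{\varphi_i}|$, $i\leq m$, evaluated at $f^{\min I}x$. With $\eta=2^{-m}$, the window is \emph{$m$-good} if $I$ and its $2^m$ consecutive pieces of length $\eta|I|$ all have $m$-deviation at most $\eta$. Otherwise it is \emph{$m$-bad}. We always take $m$ large, and we declare windows of length less than $2^{2m}$ to be bad. We write $Df^{I}$ for the derivative along an interval $I$ of the orbit of $x$.

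\begin{lemma}\label{windows}
The following hold with $C$ independent of $m$.
\begin{enumerate}
\item If $I$ is $m$-good and $I'\subset I$ is an interval, then $|\log\|Df^{I'}\|-\lambda|I'||\leq C\eta|I|$. The same bound holds for the centered sums of $\varphi_1,\dots,\varphi_m$ over $I'$.
\item Let $I_1,I_2$ be consecutive subintervals of an $m$-good window $I$, with $|I_1|\geq|I|/16$. If a vector is not contracted along $I_1$, then its image grows along $I_2$ by a factor at least $e^{\lambda|I_2|-C\eta|I|}$.
\item Fix a large $m_0$, and let $p_i$ be the probability that a window of length $2^i$ is $m_0$-bad. Then $\|Y_j\|_{L^q}\leq C_{m_0}\sum_{i\leq j+1}2^{i-j}p_i^{1/q}$ for all $q\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The upper bound follows by multiplying over the pieces. The lower bound follows from the bound on $I$ and the upper bounds on the two components of $I\setminus I'$. The sums are additive.

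(2) Let $A_i=Df^{I_i}$ and $A=A_2A_1$. Let $e$ be the unit vector most contracted by $A$. Then
\[
|A_1e|\leq\frac{\|A_2\|\,|\det A_1|}{\|A\|}\leq e^{-\kappa|I_1|+C\eta|I|}\leq\frac12.
\]
If $v$ is a unit vector with $|A_1v|\geq1$, its component orthogonal to $e$ is therefore at least $|A_1v|/2\|A_1\|$. So $|Av|/|A_1v|\geq\|A\|/2\|A_1\|$, and we apply (1).

(3) Place the origin at the midpoint of the window defining $Y_j$. Let $A_i^-$ and $A_i^+$ be the derivatives along $[-2^i,0)$ and $[0,2^i)$. Let $\theta_i$ be the sine of the angle between the major axis of the image under $A_i^-$ of the unit circle and the direction most contracted by $A_i^+$. Then
\[
\|A_i^+A_i^-\|\geq\theta_i\|A_i^+\|\,\|A_i^-\|.
\]
If $[-2^i,2^i)$ is good, the reverse inequality holds with $\theta_i+2e^{-\lambda2^i}$ in place of $\theta_i$. By (1), it follows that $\theta_i\geq e^{-C\eta2^i}$.

For a product $A_2A_1$, the sine of the angle between the major axes of $A_2A_1$ and $A_2$ is at most
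\[
\frac{|\det A_2|\,\|A_1\|}{\|A_2\|\,\|A_2A_1\|}.
\]
Apply this to $A_i^-$, and in the same way to the inverse of $A_i^+$. If $[-2^{i+1},2^{i+1})$ is good, we get $\theta_{i+1}\geq\theta_i-2e^{-\lambda2^i}$.

Let $i_*\leq j$ be the largest index for which $[-2^{i_*},2^{i_*})$ is bad. If $i_*<j$, then $\theta_j\geq\theta_{i_*+1}/2\geq e^{-C2^{i_*}}$. In all cases $Y_j\leq C2^{i_*-j}$, which gives (3).
\end{proof}

Given $t\in\Z$ and $i_1$, a \emph{satellite} is a window of length $2^i$, $i\geq i_1$, whose left endpoint is in $t+2^{i-2}\Z$ and whose points are at distance between $R2^i$ and $4R2^i$ from $t$.

\begin{lemma}\label{satellites}
Let $x$ be generic and suppose that all satellites are $m$-good. Then the quantities in \emph{(T2)} and \emph{(T3)}, evaluated at $f^tx$, are at most $C(\eta|k|+2^{i_1})$. Also $\log\|Df^{I}\|\leq\lambda|I|+C(\eta k+2^{i_1})$ for all intervals $I\subset[t-k,t+k]$.
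\end{lemma}

\begin{proof}
For each $i\geq i_1$, tile the times at distance between $\frac32R2^i$ and $3R2^i$ from $t$ by intervals of length $2^{i-3}$. Any two consecutive tiles lie in a satellite at most $16$ times as long as either of them. Lemma \ref{windows}(1) gives the bounds on sums and the upper bounds on norms. The remaining $3R2^{i_1}$ central times contribute $O(2^{i_1})$.

The tiles have length comparable to their distance from $t$. So, by the ergodic theorem, $E^u$ is expanded along all sufficiently remote tiles in the past. Lemma \ref{windows}(2) propagates this from tile to tile, with the stated errors. The same argument for $f^{-1}$, using $\|A^{-1}\|=\|A\|/|\det A|$, treats $E^s$ in the future.
\end{proof}

\subsection{The quadratic estimate}

For a parameter $m_1$, let $b_i$ be the probability that a window of length $2^i$, or one of its $2^{m_1}$ pieces, has $m_1$-deviation at least $2^{-m_1-1}$. For $i<2m_1$ put $b_i=1$.

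\begin{proposition}\label{quadratic}
There are $m_1$, $k_0\geq1$ and $C,c>0$ such that, for $j\geq k_0$,
\begin{equation}\label{quad}
p_j\leq Cb_{j-k_0}\sum_{i\geq j-k_0}b_i+Ce^{-c2^j}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $j$ is large. Let $I$ be an $m_0$-bad window of length $L=2^j$. Put $n=\lfloor4^{-m_0-2}L\rfloor$ and $i_1=j-k_0$. Let $m$ be given by Proposition \ref{tangency}. We take $m_1$, and then $k_0$, large in terms of $m$ and $m_0$.

Consider the windows of length $2^{i_1}$ which meet $I$ and have left endpoint in $2^{i_1-2}\Z$. Suppose that they are all $m_1$-good. Tile $I$ by intervals of length $2^{i_1-3}$ and apply Lemma \ref{windows}(1),(2), starting with the most expanded vector of a tile. All subintervals of $I$ then have the expected growth and sums, up to $C(2^{-m_1}L+2^{i_1})$. So $I$ is $m_0$-good, a contradiction. Hence one of these windows is $m_1$-bad. Let $t$ be its left endpoint. There are boundedly many choices for $t$.

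Suppose that some satellite of $t$, of length $2^i$, is $m_1$-bad. Majorize the two bad events by Lipschitz functions which vanish when all the relevant deviations are below $2^{-m_1-1}$. By \eqref{decouple}, the probability is at most $b_{i_1}b_i+Ce^{-2^i}$. There are $O(R)$ satellites of each length. So this case contributes at most the right side of \eqref{quad}.

Otherwise, by Lemma \ref{satellites}, $z=f^tx$ satisfies (T2) and (T3) with parameters $n,m$. Suppose that $\angle(E^u(z),E^s(z))>e^{-n}$. For $k\geq0$ and a unit vector $u\in E^u(z)$,
\[
|Df^ku|\geq\tfrac12e^{-n}\,|\det D_zf^k|\,/\,\|D_zf^k|_{E^s}\|.
\]
Use this for subintervals of $I$ containing $t$, use $E^u$ for those before $t$, and use $E^s$ and the determinant for those after $t$. All subintervals then have the expected growth and sums up to $n+C(2^{-m_1}L+2^{i_1})$. Again $I$ is $m_0$-good, a contradiction. Hence $z\in E(n,m)$, which has probability at most $e^{-cn}$.
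\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Below, $\|\cdot\|_q$ is the norm of $L^q(\mu)$.

\subsubsection*{Step 1: a polynomial bound}
Let $a_j=\int X_j\,d\mu$ and $e_j=\int Y_j\,d\mu=a_j-a_{j+1}$. Then $a_j\to0$ and $\sum e_j<\infty$. By telescoping, $X_j$ is an average of $2^j$ iterates of $X_0$, minus the sum over $i<j$ of an average of $2^{j-i-1}$ iterates of $Y_i$ spaced by $2^{i+1}$. By \eqref{decouple} and $Y_i^2\leq CY_i$, the last average has variance at most $C2^{i-j}(e_i+2^{-i})$. The triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{variance}
\|X_j-a_j\|_2^2\leq C2^{-j/2}+C\sum_{i<j}2^{(i-j)/2}e_i.
\end{equation}
Also $\|X^\varphi_j\|_2^2\leq C_\varphi2^{-j}$. By Chebyshev's inequality, $b_j$ is bounded by a constant times the right side of \eqref{variance}. In particular $\sum b_j<\infty$.

So \eqref{quad} gives $p_i\leq\theta_ib_{i-k_0}+Ce^{-c2^i}$ with $\theta_i\to0$. Insert this in Lemma \ref{windows}(3) with $q=1$, and then in \eqref{variance}:
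\[
b_j\leq C2^{-j/3}+C\sum_{k_0\leq i\leq j}2^{(i-j)/3}\theta_ib_{i-k_0}.
\]
Since $\sum_{i\leq j}2^{(i-j)/12}\theta_i\to0$, induction shows that $2^{j/4}b_j$ is bounded. Hence $p_j$, $e_j$ and $a_j$ are $O(2^{-j/4})$, and
\[
\|X_j\|_2\leq C2^{-j/8}.
\]

\subsubsection*{Step 2: doubling the moment}
Let $q\geq2$. Suppose that $\|X_j\|_q\leq A_q2^{-j/8}$ for all $j$, where $A_q\geq q$, and that the same bound holds for $X_j^\varphi$ whenever $\|\varphi\|_{\Lip}\leq1$. We show that this holds for $2q$ with $A_{2q}=CA_q$, where $C$ does not depend on $q$.

By Markov's inequality, $b_i^{1/q}\leq CA_q2^{-i/8}$. So \eqref{quad} gives
\[
p_j^{1/2q}\leq CA_q2^{-j/8}+Ce^{-c2^j/2q}\leq CA_q2^{-j/8}.
\]
By Lemma \ref{windows}(3), $\|Y_j\|_{2q}\leq CA_q2^{-j/8}$.

Fix $k$ with $(2R2^{-k})^{1/2}\leq2^{-k/8-1}$, and let $\bar X=2^{-k}\sum_{i<2^k}X_j\circ f^{i2^j}$. Expand $\bar X^2$ and take the $L^q$ norm of each product. Products with $|i-i'|<R$ have norm at most $\|X_j\|_{2q}^2$. For the others, \eqref{decouple} applied to $|X_j|^q$ gives norm at most $\|X_j\|_q^2+Ce^{-2^j/q}$. Thus
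\[
\|\bar X\|_{2q}\leq2^{-k/8-1}\|X_j\|_{2q}+\|X_j\|_q+Ce^{-2^j/2q}.
\]
The difference $\bar X-X_{j+k}$ is a sum of $k$ averages of iterates of $Y_j,\dots,Y_{j+k-1}$. Therefore
\[
2^{(j+k)/8}\|X_{j+k}\|_{2q}\leq\tfrac12\,2^{j/8}\|X_j\|_{2q}+CA_q.
\]
This proves the claim for $X_j$. For $X_j^\varphi$ the argument is the same, without the terms $Y_j$.

\subsubsection*{Step 3: conclusion}
We obtain $A_q\leq Cq^B$ for some $B$ and all powers of two $q\geq2$. Optimize Markov's inequality over $q$. For every $m$, a window of length $2^j$ is $m$-bad with probability at most $C_m\exp(-c_m2^{j/8B})$.

Given $\ep$, which we may assume small, choose $m$ with $C2^{-m}\leq\ep$. Sum over satellites and apply Lemma \ref{satellites} with $2^{i_1}$ a small multiple of $K$. This gives
\[
\mu(P_K^+\cap P_K^-)\geq1-C_\ep\exp(-c_\ep K^{1/8B}).
\]
Suppose that $x\in P_K^+$ and $f^kx\in P_K^-$, with $k=\lceil CK\rceil$. Then $Df^k$ contracts $E^s(x)$ and expands $E^u(x)$ by at least $2$. So the angle at $x$ is at least $e^{-C'K}$. This proves the first estimate for any $\gamma<1/8B$. On $\cP_K^\ep$, the triangular form of the derivative gives $|\log\|Df^n\|-\lambda n|\leq C(K+\ep n)$. The second estimate follows by taking $K=\ep n$ and renaming $\ep$. \qed

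\section{From Pesin sets to multiple mixing}\label{multiple}

We prove Theorem \ref{thmA} by induction on $k$. We may assume that $\|\varphi_i\|_{\Lip}\leq1$ and, after subtracting a constant, that $\int\varphi_k\,d\mu=0$. Shift time so that $t_k=\lfloor n/2\rfloor$. Put
\[
A=\prod_{i<k}\varphi_i\circ f^{t_i},\qquad B=\varphi_k\circ f^{t_k}.
\]
We must bound $\int AB\,d\mu$. Let $r=e^{-\delta_0n}$ with $\delta_0$ small in terms of $\beta$. Let $K=\delta n$ with $\delta$ much smaller than $\delta_0$, and let $\cP=\cP_K^\ep$. Put $\epsilon=\mu(M\setminus\cP)+r^{1/2}$. By Theorem \ref{thmB}, $\epsilon\leq Ce^{-cn^\gamma}$.

\subsection{A partition into unstable arcs}

Unstable $K$-chains have length at least $e^{-CK}$ and curvature at most $e^{CK}$, and they cannot cross transversally. So the directions $E^u$ at two points of $\cP$ at distance $d$ differ by at most $e^{CK}\sqrt d$.

Embed $M$ in a Euclidean space and take a grid of cubes of side $r$. In each cube meeting $\cP$, choose a coordinate whose differential is bounded from below on these directions. Slice the cube into slabs of width $r^2$ in that coordinate. By averaging over translations of the grid and of the slabs, we may assume the following. Outside a set of measure $Cr$, points are at distance at least $Cr^2$ from the faces of the cubes and more than $r^3$ from the faces of the slabs. Let $\cP'$ be the set of such points in $\cP$.

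For $x\in\cP'$, let $\zeta(x)$ be the arc of its unstable chain which crosses its slab. These arcs partition a set $\Omega$ of measure at least $1-C\epsilon$. Their conditional measures agree with normalized length up to a factor $1+O(e^{CK}r^2)$. Let $\bar B$ be the conditional expectation of $B$ on them. The function $A$ varies on each arc by at most $Cke^{-cn}$. Hence
\begin{equation}\label{reduce}
\Big|\int AB\,d\mu\Big|\leq\int_\Omega|\bar B|\,d\mu+C\epsilon+Cke^{-cn}.
\end{equation}

\subsection{Comparing nearby arcs}

Let $\Omega'$ be the set of $x\in\cP'$ such that $\cP$ has conditional measure at least $1-\sqrt\epsilon$ on $\zeta(x)$. By Markov's inequality, $\mu(\Omega')\geq1-C\sqrt\epsilon$.

Let $x,x'\in\Omega'$ be at distance at most $r^3$. They lie in the same slab. Their arcs are within $Cr^3$ of each other, and their tangent directions differ by at most $e^{CK}r^{3/2}$. Let $y\in\zeta(x)\cap\cP$ be at distance more than $e^{CK}r^3$ from the ends of the arc. Its stable chain $\sigma$ meets $\zeta(x')$ at a point $\pi(y)=\sigma(t)$ with $|t|\leq e^{CK}r^3$. The map $\pi$ is injective, and $|B(y)-B(\pi y)|\leq Ce^{-cn}$.

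To estimate its Jacobian, let $u$ be the unit tangent to either arc at its point on $\sigma$, and let $\vartheta_i$ be the angle between $Df^iu$ and $\sigma_i'$. Comparing areas,
\[
|Df^iu|\,|\sigma_i'|\sin\vartheta_i=D_i\,|\sigma'|\sin\vartheta_0.
\]
By \eqref{slopes}, $\cot\vartheta_i=|\sigma_i'|^2D_i^{-1}(\tau+\sum_{l<i}D_lc_l)$. By \eqref{contr} and \eqref{chainbd}, the difference between its values at $0$ and at $t$ tends to zero as $i\to\infty$. So (S4) gives
\[
\operatorname{Jac}\pi(y)=w(t)\,\frac{|\sigma'(0)|\sin\vartheta_0(0)}{|\sigma'(t)|\sin\vartheta_0(t)}=1+O(e^{CK}r^{3/2}).
\]
The two arcs have lengths in ratio $1+O(r^{1/2})$. It follows that $|\bar B(x)-\bar B(x')|\leq C\sqrt\epsilon$.

\subsection{Proof of Theorem \ref{thmA}}

Since $\bar B$ is bounded, we have shown that
\[
|\bar B(x)-\bar B(x')|\leq C\sqrt\epsilon+Cr^{-3}d(x,x')\qquad\text{for all }x,x'\in\Omega'.
\]
Truncate the function $\inf_{x'\in\Omega'}\{\bar B(x')+Cr^{-3}d(\cdot,x')\}$. This gives a bounded function $h$ with $\|h\|_{\Lip}\leq Cr^{-3}$ and $|h-\bar B|\leq C\sqrt\epsilon$ on $\Omega'$. By \eqref{EM},
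\[
\int_\Omega\bar B^2\,d\mu=\int_\Omega\bar BB\,d\mu=\int hB\,d\mu+O(\sqrt\epsilon)=O\big(r^{-3}e^{-\beta n/2}+\sqrt\epsilon\big).
\]
Together with \eqref{reduce}, this bounds $|\int AB\,d\mu|$ by $C_ke^{-cn^\gamma}$, where $c$ and $\gamma$ do not depend on $k$. This completes the induction. Decreasing $\gamma$ absorbs the constant $c$ and proves Theorem \ref{thmA}. \qed

\end{document}
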